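\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\play}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ex}{\mathrm{e}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Inversion of the vector Preisach operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vector Preisach model represents the magnetization as a superposition of scalar hysteresis responses in
different directions. Field computations and feedback loops require the inverse of the resulting constitutive law.
For the scalar model, existence and continuity of the inverse are classical, but the proofs use an ordering of the
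memory which is lost in higher dimension. We prove that the vector law has a locally Lipschitz inverse in the space
of continuous functions. The set of directions is arbitrary, the hysteresis term need not be small, and the density
may depend on temperature. For operators of Prandtl--Ishlinskii type we obtain a global Lipschitz constant which
depends only on the total mass of the hysteresis elements. Examples show that its exponential growth is unavoidable
and that, unlike in the scalar case, uniqueness can fail for discontinuous densities. The proof rests on an energy
estimate for interacting play operators which is independent of their number.
\end{abstract}

\noindent
2020 AMS Classification: 47J40, 34C55, 74N30, 78A25


\section*{Introduction}

In electrical machines and in transformer joints, the magnetic field changes its direction as well as its magnitude,
and a scalar description of hysteresis is not sufficient. One of the standard vector models goes back to Damlamian
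and Visintin \cite{dv} and to Mayergoyz \cite{may}. The field $H$ is projected onto each direction, the projection
drives a scalar Preisach operator, and the magnetization $\PP[H]$ is the vector sum of the responses. In many
computations, however, the given quantity is the induction $B = H + \PP[H]$, and $H$ has to be recovered from it,
see \cite{dsa}. Demagnetizing fields, mean field interactions \cite{dt}, and coupled hysteretic actuators lead to
the same question. In each case one has to solve an equation
\begin{equation}\label{e0}
q + A\,\PP[q] = w
\end{equation}
with a symmetric matrix $A$, and one needs to know that a small uniform error in $w$ causes a small uniform error
in $q$.

The scalar theory is complete in this respect. Brokate and Visintin \cite{bv} proved that the inverse exists and is
Lipschitz continuous in the sup-norm. Krej\v{c}\'{\i} and Monteiro \cite{km} extended this to densities depending on
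temperature and other time-dependent parameters, with Lipschitz constant $\ex^M$, where $M$ is the integral of an
upper bound for the density. In these results all elementary hysteresis operators follow one input, so that they are
activated in the order of their thresholds. For vector inputs there is no such order.

To our knowledge, the corresponding problem for the vector model has remained open. Existing methods cover three
special situations. If $\|A\|M<1$, the contraction principle applies. If the model consists of finitely many play
operators with constant weights, \eqref{e0} is a play operator with a polyhedral characteristic. This is Lipschitz
continuous by \cite{vk,di}, see also \cite{k99}, but the constants obtained there depend on the polyhedron and do not
allow passage to a continuum of directions and thresholds. If the input is absolutely continuous and the density is
smooth and positive, uniqueness can be approached by the energy method of \cite{mt,bks}, whose estimates involve
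the total variation of the data. The recent inversion results in \cite{eed,ee} concern a single time increment of a
different, energy-based vector model.

We show here that \eqref{e0} has a unique solution for every continuous $w$, and that the solution operator is
locally Lipschitz in the sup-norm. This holds for all positive semidefinite $A$, and for indefinite $A$ under a
coercivity condition. The density may vanish and may depend on temperature. In addition to bounds of the type used in
the scalar theory, we require only its uniform continuity, and we prove that continuity cannot be omitted.

The main step is an estimate for a family of play operators which interact through their sum and are activated in
an arbitrary order. A perturbation of amplitude $\eps$ can raise the energy of such a system by at most a constant
multiple of $\eps^2$, however fast it oscillates. We use a Lyapunov function defined as a maximum over subsets of
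the play operators. This device comes from the proof of the polyhedral theorem in \cite{k99}. The new point is to
weigh a subset by its mass rather than by its dimension. The recursion for the weights then becomes a differential
inequality, and the number of play operators drops out.

Section \ref{mod} introduces the operator and the feedback equation. The hypotheses and the main results are stated
in Section \ref{sta} and proved in Section \ref{pro}. Section \ref{exa} contains the two examples. The energy
estimate is proved in Section \ref{ene}, which is independent of Sections \ref{pro} and \ref{exa}.


\section{The model}\label{mod}

We work on a time interval $[0,T]$. For a continuous function $u$ and an interval $J\subset[0,T]$ we put
$$
|u|_J = \sup_{t\in J}|u(t)|, \qquad \osc_J u = \sup_{s,t\in J}|u(t)-u(s)|.
$$
Here $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ will denote the corresponding matrix norm.

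Let $r>0$ and $\xi^0\in\R$ be given. For each $u\in C[0,T]$ there is a unique $\xi\in C[0,T]$ such that
\begin{equation}\label{play}
\begin{array}{l}
|u(t)-\xi(t)|\le r \ \text{ for all } t\in[0,T],\\[1mm]
\xi \text{ is nonincreasing on each interval on which } u-\xi<r,\\[1mm]
\xi \text{ is nondecreasing on each interval on which } u-\xi>-r,\\[1mm]
\xi(0) \text{ is the point of } [u(0)-r,u(0)+r] \text{ nearest to } \xi^0.
\end{array}
\end{equation}
The mapping $u\mapsto\xi=\play_r[\xi^0;u]$ is the \emph{play operator}. It is continuous in $(r,\xi^0,u)$, see
\cite{kp,bs}.

Let $\xi,\hat\xi$ correspond to inputs $u,\hat u$, with the same $r$ and $\xi^0$, and put $z=\xi-\hat\xi$.
If $z>u-\hat u$, then $u-\xi<\hat u-\hat\xi$, so that $u-\xi<r$ and $\hat u-\hat\xi>-r$. Therefore
\begin{equation}\label{tow}
\begin{array}{l}
z \text{ is nonincreasing on each interval on which } z>u-\hat u,\\[1mm]
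z \text{ is nondecreasing on each interval on which } z<u-\hat u.
\end{array}
\end{equation}
Moreover,
\begin{equation}\label{ini}
z(0) \text{ lies between } 0 \text{ and } u(0)-\hat u(0).
\end{equation}
These two properties give the first of the inequalities
\begin{equation}\label{lip}
|z(t)|\le|u-\hat u|_{[0,t]}, \qquad \osc_J\xi\le\osc_J u.
\end{equation}
The second follows from the first, because the stopped input $t\mapsto u(\min\{t,s\})$ produces the stopped output
$t\mapsto\xi(\min\{t,s\})$.

Let now $(\Omega,\mu)$ be a measure space of finite mass $M=\mu(\Omega)>0$. Each element $a\in\Omega$ has a direction
$e_a\in\R^n$ with $|e_a|\le1$, a threshold $r_a>0$, and an initial memory $\xi_a^0$. These depend measurably on $a$,
and $\xi_a^0$ is bounded. For $q\in C([0,T];\R^n)$ we put
$$
\xi_a=\play_{r_a}[\xi^0_a;e_a\cdot q].
$$
Given a parameter $\theta\in C([0,T];\R^L)$, which may contain the temperature or the strain, we define the
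\emph{vector Preisach operator} with density $\psi$ by
\begin{equation}\label{prei}
\PP(\theta)[q](t)=\int_\Omega g(\theta(t),a,\xi_a(t))\,e_a\dd\mu(a),\qquad
g(\theta,a,v)=\int_0^v\psi(\theta,a,v')\dd v'.
\end{equation}
If $\psi\equiv1$, we say that $\PP$ is of \emph{Prandtl--Ishlinskii type}.

With scalar Preisach operators written in terms of plays as in \cite{k89}, the model of \cite{dv,may} reads
$$
\int_{S^{n-1}} e\int_0^\infty\!\!\int_0^{\play_r[\xi^0;e\cdot q]}\Psi(\theta,e,r,v)\dd v\dd r\dd e .
$$
If $0\le\Psi(\theta,e,r,v)\le\bar\Psi(r)$ with a positive function $\bar\Psi\in L^1(0,\infty)$, this is \eqref{prei}
with $\Omega=S^{n-1}\times(0,\infty)$, $\mathrm{d}\mu=\bar\Psi(r)\dd r\dd e$, and $\psi=\Psi/\bar\Psi$.

For a given symmetric matrix $A\ne0$ we study the equation
\begin{equation}\label{eq}
q(t)+A\,\PP(\theta)[q](t)=w(t),\qquad t\in[0,T].
\end{equation}
The choice $A=I$ is the inversion of the $B$--$H$ law. If $w$ is an applied field and $A$ is a demagnetizing tensor,
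then $q$ is the internal field. In the moving model of \cite{dt}, the effective field solves \eqref{eq} with $w=H$ and
$A=-\alpha I$. If the $e_a$ are coordinate vectors, \eqref{eq} is a network
$q_i+\sum_jA_{ij}\PP_j(\theta)[q_j]=w_i$ of scalar Preisach operators with $n$ independent inputs.


\section{Statement of the inversion problem}\label{sta}

For a finite measure $\nu$ on $\Omega$ we denote $\Sigma_\nu=\int_\Omega e_a\otimes e_a\dd\nu(a)$.

\begin{hypothesis}\label{h1}
The density $\psi:\R^L\times\Omega\times\R\to\R$ is measurable in $a$, and the following conditions hold.
\begin{itemize}
\item[{\rm(i)}] We have $0\le\psi\le1$, and for each $a$ the function $(\theta,v)\mapsto\psi(\theta,a,v)$ is
uniformly continuous.
\item[{\rm(ii)}] We have $|g(\theta,a,v)-g(\hat\theta,a,v)|\le\ell(a)|\theta-\hat\theta|$ for all arguments, where
$M_1:=\int_\Omega\ell\dd\mu<\infty$.
\item[{\rm(iii)}] There is $\kappa\in(0,1]$ such that $I+\Sigma_\mu^{1/2}A\,\Sigma_\mu^{1/2}\ge\kappa I$.
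\end{itemize}
\end{hypothesis}

The bound $\psi\le1$ is a normalization, since $M$ is arbitrary. If $A\ge0$, then (iii) holds with $\kappa=1$.
By (i) and dominated convergence, the function
$$
\eta(\rho)=\int_\Omega\sup\big\{|\psi(\theta,a,v)-\psi(\hat\theta,a,\hat v)|:\
|\theta-\hat\theta|\le\rho,\ |v-\hat v|\le\rho\big\}\dd\mu(a)
$$
tends to zero as $\rho\to0$. We introduce the constants
\begin{equation}\label{beta}
\beta=\begin{cases}\|A\|&\text{if }A\ge0,\\ \|A\|^2M/\kappa&\text{otherwise,}\end{cases}
\qquad\qquad b=\frac{\beta M}{\kappa}.
\end{equation}

Condition (iii) enters through a quadratic form. For a measure $\nu\le\mu$ and $z\in L^2(\nu)$, with norm
$\|z\|_\nu$, we put
\begin{equation}\label{Q}
y(z)=\int_\Omega z_ae_a\dd\nu,\qquad s_a(z)=z_a+e_a\cdot Ay(z),\qquad Q(z)=\|z\|_\nu^2+Ay(z)\cdot y(z).
\end{equation}
The symmetric bilinear form associated with $Q$ is $Q(z,z')=\int_\Omega s_a(z)z'_a\dd\nu$. We claim that
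\begin{equation}\label{coer}
Q(z)\ge\kappa\|z\|_\nu^2,\qquad |Ay(z)|^2\le\beta\,Q(z).
\end{equation}
We use an elementary fact about a symmetric matrix $S$: if $|y\cdot p|\le c|Sp|$ for all $p\in\R^n$, then $y=Su$
with $|u|\le c$. Since $\Sigma_\nu\le\Sigma_\mu$, it shows that each vector $\Sigma_\nu^{1/2}v$ equals
$\Sigma_\mu^{1/2}u$ with $|u|\le|v|$. Hence (iii) implies
\begin{equation}\label{nu}
I+\Sigma_\nu^{1/2}A\,\Sigma_\nu^{1/2}\ge\kappa I.
\end{equation}
Next, $|y(z)\cdot p|\le\|z\|_\nu|\Sigma_\nu^{1/2}p|$, so $y(z)=\Sigma_\nu^{1/2}u$ with $|u|\le\|z\|_\nu$, and
\eqref{nu} yields $Ay(z)\cdot y(z)\ge-(1-\kappa)\|z\|^2_\nu$. This is the first inequality in \eqref{coer}.
The second follows from $|Ay|^2\le\|A\|\,Ay\cdot y$ if $A\ge0$, and from $|y(z)|^2\le M\|z\|_\nu^2$ otherwise.
Note that only \eqref{nu} and $\nu(\Omega)\le M$ are needed to obtain \eqref{coer}.

For data $(\theta,w)$ we write $\omega(J)=\osc_Jw+\osc_J\theta$, and similarly $\hat\omega(J)$ for data
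$(\hat\theta,\hat w)$. Our main result is the following.

\begin{theorem}\label{t1}
Let Hypothesis \ref{h1} hold. Then for all $\theta\in C([0,T];\R^L)$ and $w\in C([0,T];\R^n)$, equation \eqref{eq}
has a unique solution $q\in C([0,T];\R^n)$. There are constants $C\ge1$ and $\delta>0$, depending only on
$M$, $M_1$, $\|A\|$, $\kappa$, $\beta$ and the function $\eta$, with the following properties.
\begin{itemize}
\item[{\rm(a)}] If $\omega(J)\le\delta$, then $\osc_Jq\le C\omega(J)$.
\item[{\rm(b)}] Let $q,\hat q$ be the solutions for data $(\theta,w)$, $(\hat\theta,\hat w)$. If $[0,t]$ is divided
into $N$ closed intervals $J$, each satisfying $\omega(J)\le\delta$ and $\hat\omega(J)\le\delta$, then
$$
|q-\hat q|_{[0,t]}\le C^{N+1}\big(|w-\hat w|_{[0,t]}+|\theta-\hat\theta|_{[0,t]}\big).
$$
\end{itemize}
\end{theorem}

A partition with $\omega(J)\le\delta/2$ is admissible in (b) for all data in a neighborhood of $(\theta,w)$.
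Thus the solution operator is locally Lipschitz, and $q\mapsto q+A\PP(\theta)[q]$ is a homeomorphism of
$C([0,T];\R^n)$. By (a), the solution is H\"older continuous, of bounded variation, or absolutely continuous whenever
the data are. In the last case, $|\dot q|\le C(|\dot w|+|\dot\theta|)$ almost everywhere.

\begin{theorem}\label{t2}
Let $\psi\equiv1$ and let Hypothesis \ref{h1}\,{\rm(iii)} hold. Then the solutions $q,\hat q$ for any continuous
$w,\hat w$ satisfy
$$
|q(t)-\hat q(t)|\le2\ex^{b}\,|w-\hat w|_{[0,t]}\qquad\text{for all }t\in[0,T].
$$
For $A=I$ the constant is $2\ex^M$, whatever the dimension, the directions, and the thresholds.
\end{theorem}


\section{Proof of the inversion theorems}\label{pro}

We first derive estimates for arbitrary continuous solutions and prove existence at the end. Throughout this section,
$q,\hat q\in C([0,T];\R^n)$, and
$$
x=q-\hat q,\qquad z_a=\xi_a-\hat\xi_a.
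$$
By \eqref{lip} we have $|z_a(t)|\le|x|_{[0,t]}$. The next lemma is the only place where Section \ref{ene} is used.

\begin{lemma}\label{l1}
Let $\nu\le\mu$ and put $h(t)=x(t)+Ay(z(t))$. Then
\begin{equation}\label{l1a}
\beta\,Q(z(0))\le b\,|h(0)|^2.
\end{equation}
If $|h|\le\eps$ on $[t_0,t_1]$, then for $t\in[t_0,t_1]$ we have
\begin{equation}\label{l1b}
|x(t)|\le\eps+\big(\beta\,Q(z(t_0))+(\ex^{2b}-1)\eps^2\big)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $s_a(z)=z_a-e_a\cdot x+e_a\cdot h$. At $t=0$, property \eqref{ini} gives $z_a(z_a-e_a\cdot x)\le0$. Hence
$$
Q(z(0))\le y(z(0))\cdot h(0)\le|h(0)|\big(MQ(z(0))/\kappa\big)^{1/2},
$$
which implies \eqref{l1a}.

On $[t_0,t_1]$, the inequality $s_a(z)>\eps$ implies $z_a>e_a\cdot x$, and $s_a(z)<-\eps$ implies $z_a<e_a\cdot x$.
In view of \eqref{tow}, Theorem \ref{t3} applies and gives
$\beta Q(z(t))\le\beta Q(z(t_0))+(\ex^{2b}-1)\eps^2$. Since $|x|\le\eps+|Ay(z)|$, \eqref{l1b} follows from
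\eqref{coer}.
\end{proof}


\subsection{Constant density}

Let $\psi\equiv1$ and let $q,\hat q$ be solutions. With $\nu=\mu$ we have $h=w-\hat w$. Lemma \ref{l1} on $[0,t]$
yields
$$
|x(t)|\le\Big(1+\big(b+\ex^{2b}-1\big)^{1/2}\Big)|w-\hat w|_{[0,t]}.
$$
Since $b+\ex^{2b}-1\le(2\ex^b-1)^2$ for $b\ge0$, this is the estimate in Theorem \ref{t2}.


\subsection{Freezing the density}

We return to a general density and put
$$
\Lambda=1+\ex^b+\big(\beta(M+\|A\|M^2)\big)^{1/2},\qquad C_0=1+\|A\|M_1.
$$
We fix $\rho>0$ such that
\begin{equation}\label{rho}
\Lambda\|A\|\,\eta(\rho)\le\tfrac12.
\end{equation}

\begin{lemma}\label{l2}
Let $q,\hat q$ solve \eqref{eq} with data $(\theta,w)$, $(\hat\theta,\hat w)$, and put
$$
d(t)=|w-\hat w|_{[0,t]}+\|A\|M_1|\theta-\hat\theta|_{[0,t]}.
$$
Then
\begin{equation}\label{l2a}
|x(0)|\le\Lambda\,d(0).
\end{equation}
If the oscillations of $\theta$, $q$, and $\hat q$ on $[t_0,t_1]$ do not exceed $\rho$, then
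\begin{equation}\label{l2b}
|x|_{[0,t_1]}\le2\Lambda\big(d(t_1)+|x|_{[0,t_0]}\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi_a(t)=\int_0^1\psi\big(\theta(t),a,(1-s)\hat\xi_a(t)+s\xi_a(t)\big)\dd s\in[0,1]$. Then
$g(\theta,a,\xi_a)-g(\theta,a,\hat\xi_a)=\phi_az_a$. Subtracting the two equations and using
Hypothesis \ref{h1}\,(ii), we obtain
\begin{equation}\label{dif}
\Big|x(t)+A\int_\Omega\phi_a(t)z_a(t)\,e_a\dd\mu\Big|\le d(t).
\end{equation}
With $\mathrm{d}\nu=\phi_a(0)\dd\mu$ this says that $|h(0)|\le d(0)$. By \eqref{coer} and \eqref{l1a} we get
$|x(0)|\le(1+\sqrt b)\,d(0)$, and \eqref{l2a} follows.

Now take $\mathrm{d}\nu=\phi_a(t_0)\dd\mu$ and write $X_i=|x|_{[0,t_i]}$. By \eqref{lip}, the oscillations of
$\xi_a$ and $\hat\xi_a$ on $[t_0,t_1]$ are at most $\rho$. Hence
$\int_\Omega|\phi_a(t)-\phi_a(t_0)|\dd\mu\le\eta(\rho)$ on this interval, and \eqref{dif} gives
$$
|h(t)|\le\eps:=d(t_1)+\|A\|\eta(\rho)X_1\qquad\text{for }t\in[t_0,t_1].
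$$
Furthermore, $Q(z(t_0))\le(M+\|A\|M^2)X_0^2$. From \eqref{l1b} and $\Lambda\ge1$ we conclude that
$X_1\le\Lambda(\eps+X_0)$. By \eqref{rho}, the term containing $X_1$ on the right is at most $X_1/2$, and we obtain
\eqref{l2b}.
\end{proof}


\subsection{Modulus of continuity and uniqueness}\label{uni}

We prove (a) and (b) with
$$
C=4\Lambda C_0,\qquad\delta=\frac{\rho}{2C}.
$$
Let $q$ be a solution and let $J=[t_0,t_1]$ satisfy $\omega(J)\le\delta$. The functions $\hat q,\hat\theta,\hat w$
obtained by stopping $q,\theta,w$ at time $t_0$ also satisfy \eqref{eq}. For this pair we have $|x|_{[0,t_0]}=0$ and
$d(t_1)\le C_0\omega(J)$. If $t\in J$ and $\osc_{[t_0,t]}q\le\rho$, then \eqref{l2b} on $[t_0,t]$ gives
$$
\osc_{[t_0,t]}q\le2|x|_{[0,t]}\le C\omega(J)\le\rho/2.
$$
The continuous function $t\mapsto\osc_{[t_0,t]}q$ vanishes at $t_0$ and takes no value in $(\rho/2,\rho]$. It
therefore stays below $\rho$, and the last estimate holds for $t=t_1$. This proves (a).

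Let $0=t_0<\dots<t_N=t$ be a partition as in (b). By (a), inequality \eqref{l2b} applies on each of its intervals.
Starting from \eqref{l2a}, we get by induction
$$
|x|_{[0,t_j]}\le(4\Lambda)^j\Lambda\,d(t),\qquad j=0,\dots,N.
$$
This proves (b). Continuous data always admit such a partition, so the solution is unique.


\subsection{Existence}

For $\tau\in(0,1]$, the matrix $\tau A$ satisfies Hypothesis \ref{h1}\,(iii) with the same $\kappa$, and its constant
$\beta$ is not larger than that of $A$. Hence \eqref{l2a}, (a), and (b) hold for the equation
\begin{equation}\label{tau}
q+\tau A\,\PP(\theta)[q]=w
\end{equation}
with the same $\Lambda$, $C$, $\delta$. For $\tau=0$ these estimates and the solvability are trivial.

Fix $\theta$, and suppose that for some $\tau\in[0,1)$ equation \eqref{tau} is solvable for every $w$. Its solution
operator $\mathcal S:w\mapsto q$ is continuous by (b). Let
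$$
0<\sigma\le\min\{1-\tau,\sigma_0\},\qquad \sigma_0=\frac1{\|A\|(2CM+M_1)}.
$$
Given $w$, the solutions for the parameter $\tau+\sigma$ are the fixed points of the continuous mapping
$$
\Phi(q)=\mathcal S\big(w-\sigma A\,\PP(\theta)[q]\big).
$$
Put $R=2\Lambda\big(|w(0)|+\|A\|\,|\PP(\theta)[0](0)|\big)$. Let $\mathcal K$ be the set of all continuous $q$ such
that $|q(0)|\le R$, and $\osc_Jq\le2C\omega(J)$ whenever $\omega(J)\le\delta/2$. This set is nonempty and convex, and
it is compact by the Arzel\`a--Ascoli theorem.

Let $q\in\mathcal K$ and $\omega(J)\le\delta/2$. By \eqref{lip} and Hypothesis \ref{h1},
$$
\osc_J\PP(\theta)[q]\le M\osc_Jq+M_1\osc_J\theta\le(2CM+M_1)\,\omega(J).
$$
The oscillations of $\theta$ and $w-\sigma A\PP(\theta)[q]$ on $J$ thus add up to at most $2\omega(J)\le\delta$, and
(a) gives $\osc_J\Phi(q)\le2C\omega(J)$. The zero function solves \eqref{tau} with right-hand side
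$\tau A\PP(\theta)[0]$. Comparing it with $\Phi(q)$ by means of \eqref{l2a}, we find
$$
|\Phi(q)(0)|\le\frac R2+\Lambda\sigma\|A\|M|q(0)|\le R.
$$
Hence $\Phi$ maps $\mathcal K$ into itself, and Schauder's theorem provides a fixed point. Since $\sigma_0$ is
independent of $\tau$ and $w$, we reach $\tau=1$ in finitely many steps. Theorems \ref{t1} and \ref{t2} are proved.


\section{Limits of the inversion theorems}\label{exa}

\subsection{Discontinuous densities}

The scalar inversion theorem needs no regularity of the density in the variable $v$. We show that the situation is
different in the plane. The construction is self-similar near $t=0$, as are the known examples of nonuniqueness for
oblique reflection in an orthant, see \cite{be}.

\begin{proposition}\label{p1}
Let $n=2$ and $A=I$. There is an operator \eqref{prei} with three elements and a measurable density
$\psi=\psi(v)\in\{0,1\}$, and a Lipschitz function $w$, such that \eqref{eq} has more than one continuous solution.
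\end{proposition}

\begin{proof}
Let $T=1$ and $\Omega=\{0,1,2\}$, each element having mass $19$. We put
$$
e_0=(1,0),\qquad e_1=\big(-\tfrac{\sqrt3}2,\tfrac12\big),\qquad e_2=\big(-\tfrac{\sqrt3}2,-\tfrac12\big),
\qquad r_a=2,\qquad\xi_a^0=-2.
$$
If $q(0)=0$ and $|q|\le2$, then \eqref{play} shows that $\zeta_a:=\xi_a+2$ is the running maximum of $e_a\cdot q$.
After a constant is absorbed into $w$, equation \eqref{eq} becomes
\begin{equation}\label{ex1}
q+\sum_aG(\zeta_a)e_a=w,\qquad G(\zeta)=19\int_0^\zeta\psi(v-2)\dd v.
\end{equation}
Define a $5$-periodic sequence $(a_j,k_j)_{j\in\mathbb Z}$ by the values
$$
(1,19),\quad(2,19),\quad(0,19),\quad(1,0),\quad(2,0)\qquad\text{for }j=1,\dots,5.
$$
Put $\sigma=1.005$, and choose $\psi$ so that $G'=k_j$ on $(\sigma^{j-1/2},\sigma^{j+1/2})$ for every $j$.

\emph{The first solution.} On $I_j=[\sigma^{j-1},\sigma^j]$, $j\le0$, let $q$ move with constant speed from $0$ to
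$\sigma^je_{a_j}$ and back, and let $q(0)=0$. We define $w$ by \eqref{ex1}. Both $q$ and $w$ are Lipschitz. At the
beginning of $I_j$, all three $\zeta_i$ lie in $[\sigma^{j-5},\sigma^{j-1}]$. For $i\ne a_j$ we have
$e_i\cdot q\le\sigma^j/2<\sigma^{j-5}$ on $I_j$. So only $\zeta_a$ with $a=a_j$ moves on $I_j$, and it ends at
$\sigma^j$. With the increasing function $F(\zeta)=\zeta+G(\zeta)$, we have on $I_j$
\begin{equation}\label{ex2}
F(\zeta_a(t))=\max\Big\{F(\zeta_a(\sigma^{j-1})),\ \max_{s\in[\sigma^{j-1},t]}e_a\cdot w(s)
-\sum_{i\ne a}(e_a\cdot e_i)G(\zeta_i)\Big\}.
\end{equation}
Indeed, \eqref{ex2} is equivalent to the statement that $\zeta_a$ is nondecreasing, $e_a\cdot q\le\zeta_a$, and
$\zeta_a$ is constant on intervals where this inequality is strict.

\emph{A growing perturbation.} Consider the linear recursion for $z,p\in\R^3$ in which step $j$ changes only the
components with index $a=a_j$, to the values
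\begin{equation}\label{ex3}
z_a=-\frac1{1+k_j}\sum_{i\ne a}(e_a\cdot e_i)\,p_i,\qquad p_a=k_jz_a.
\end{equation}
Put $\chi=19/20$. Starting from $p=(1,0,0)$, the steps $j=1,\dots,5$ give successively
$$
p_1=\tfrac{\sqrt3}2\chi,\qquad p_2=\tfrac{\sqrt3}2\chi\big(1-\tfrac\chi2\big),\qquad
p_0=\lambda:=\tfrac34\chi^2\big(2-\tfrac\chi2\big),\qquad p_1=0,\qquad p_2=0.
$$
Here $\lambda>1.03>\sigma^5$. For $\eps>0$ the recursion therefore has a solution for $j\le0$ with
$p=(\eps\lambda^{j/5},0,0)$ after every step $j$ divisible by $5$. After an arbitrary step $j\le0$ it satisfies
$|z|+|p|=O(\eps\sigma^j)$, uniformly in $j$.

\emph{The second solution.} At time $\sigma^j$ put $\hat\zeta_i=\zeta_i+z_i$, with $z$ taken after step $j$.
For small $\eps$, the numbers $\hat\zeta_i$ and $\zeta_i$ lie in the same interval of linearity of $G$, so that
$G(\hat\zeta_i)-G(\zeta_i)=p_i$. On $I_j$ we keep $\hat\zeta_i$ constant for $i\ne a=a_j$, and define $\hat\zeta_a$ by
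\eqref{ex2} with all $\zeta_i$ replaced by $\hat\zeta_i$. At the end of $I_j$ the second term in the maximum is the
larger one, and it equals
$$
F(\sigma^j)-\sum_{i\ne a}(e_a\cdot e_i)\,p_i=F(\sigma^j+z_a)
$$
by \eqref{ex3}. The functions $\hat\zeta_i$ are thus continuous, and we extend them by $\hat\zeta_i(0)=0$.

Put $\hat q=w-\sum_iG(\hat\zeta_i)e_i$. Comparison of the two versions of \eqref{ex2} gives
$|\hat q-q|=O(\eps\sigma^j)$ on $I_j$. For small $\eps$, independent of $j$, it follows that $|\hat q|\le2$ and that
$e_i\cdot\hat q<\hat\zeta_i$ on $I_j$ for $i\ne a_j$. Together with the definition of $\hat\zeta_{a_j}$, this shows
that each $\hat\zeta_i$ is the running maximum of $e_i\cdot\hat q$. Hence $\hat q$ solves \eqref{ex1}, and
$\hat q(1)-q(1)=-\eps e_0\ne0$.
\end{proof}

If we mollify this density, then $q$ and $\hat q$ solve \eqref{eq} with right-hand sides arbitrarily close to each
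other. So even for smooth densities, Theorem \ref{t1} cannot hold with a Lipschitz constant depending on $M$ alone.


\subsection{Growth of the Lipschitz constant}

A bound in Theorem \ref{t2} which is independent of the dimension must be exponential in $M$.

\begin{proposition}\label{p2}
For each $n$ there are an operator of Prandtl--Ishlinskii type with $M=n$ and a matrix $0\le A\le80\,I$ for which the
Lipschitz constant of $w\mapsto q$ is at least $(6/5)^{n-2}/32$.
\end{proposition}

\begin{proof}
Let $\mu$ be the counting measure on $\{1,\dots,n\}$, let $e_k$ be the coordinate vectors, and let $r_k=1$,
$\xi^0_k=0$. Components with indices outside $\{1,\dots,n\}$ are understood to be zero. With the shift
$(Sz)_k=z_{k+1}$, put $U=(I+S/2)^2$ and $A=16\,U^TU-I$. Since $\|U\|\le9/4$ and $\|U^{-1}\|\le4$, we have
$0\le A\le80\,I$. In the variables $\zeta=Uz$, and with $\nu=\mu$,
$$
\zeta_k=z_k+z_{k+1}+\tfrac14z_{k+2},\qquad s_k(z)=16\big(\zeta_k+\zeta_{k-1}+\tfrac14\zeta_{k-2}\big).
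$$
Fix $\eps>0$. By a \emph{move} we mean a segment along which only one coordinate $z_k$ varies and $|s_k(z)|\le\eps$.
Put $R_0=0$, $R_1=\eps/16$, and $R_k=R_{k-1}+\frac14R_{k-2}$. By induction, $R_k\ge(6/5)^{k-2}\eps/16$ for $k\ge1$.

We claim that for fixed $z_{k+1},\dots,z_n$, any two points of the box $|\zeta_i|<R_i$, $i\le k$, can be joined by
finitely many moves of $z_1,\dots,z_k$. For $k=1$ one move suffices. Let $k>1$, and let $\zeta_k=\tau R_k$ with
$|\tau|\le\tau_0<1$. By the induction hypothesis we can arrange $\zeta_i=-\tau R_i$ for all $i<k$ without changing
$\zeta_k$. Then $s_k(z)=0$. A change of $z_k$ by at most $\min\{\eps/33,(1-\tau_0)R_1/2\}$ is now a move and stays in
the box. Repeating this, we bring $\zeta_k$ to its target value, and finally we adjust $\zeta_1,\dots,\zeta_{k-1}$.
This proves the claim.

We can thus pass by moves from $z=0$ to a point with $z_n=\zeta_n=R_n/2$. We perform the moves at constant speed, with
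a pause before each of them. During a move of $z_k$ put $h=s_k(z)e_k$. During the pauses interpolate $h$ linearly,
starting from $h(0)=0$. Then $|h|\le\eps$, and $x:=h-Az$ satisfies $x_k=z_k$ whenever $z_k$ moves. In particular,
$|x|_{[0,T]}\ge R_n/2$.

The construction is homogeneous in $\eps$, so we may assume $|x_k-z_k|\le2$. Define
$$
\xi_k(t)=\int_0^t(\dot z_k)^+\dd s,\qquad \hat\xi_k(t)=\int_0^t(\dot z_k)^-\dd s,
$$
$$
q_k=\xi_k+1-(x_k-z_k)^-,\qquad \hat q_k=\hat\xi_k+1-(x_k-z_k)^+.
$$
By \eqref{play}, $\xi_k=\play_1[0;q_k]$ and $\hat\xi_k=\play_1[0;\hat q_k]$. We have $q-\hat q=x$, and the
corresponding right-hand sides differ by $x+Az=h$.
\end{proof}


\section{An energy estimate for interacting play operators}\label{ene}

We use the notation \eqref{beta} and \eqref{Q}, and we assume Hypothesis \ref{h1}\,(iii). In the next theorem, each
component moves in the direction of decreasing energy while $|s_a|>\eps$. While $|s_a|\le\eps$, its motion is not
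restricted.

\begin{theorem}\label{t3}
Let $\nu\le\mu$ and $\eps\ge0$. Let the functions $z_a\in C[t_0,t_1]$ be uniformly bounded and measurable in
$a\in\Omega$. Assume that each $z_a$ is nonincreasing on every interval on which $s_a(z)>\eps$, and nondecreasing on
every interval on which $s_a(z)<-\eps$. Then
\begin{equation}\label{en}
Q(z(t))\le Q(z(t_0))+\frac{\ex^{2b}-1}{\beta}\,\eps^2\qquad\text{for all }t\in[t_0,t_1].
\end{equation}
\end{theorem}

\begin{proof}
We may assume $\eps>0$ and $\nu\ne0$. In Steps 1--3, $\nu$ consists of $K$ atoms of equal mass $m$, with $Km\le M$,
and we use only \eqref{coer}.

\emph{Step 1: the Lyapunov function.} For $B\subset\{1,\dots,K\}$ and $z\in\R^K$, let $z^B$ be the minimizer of $Q$
among all vectors which agree with $z$ outside $B$, and put $Q_B(z)=Q(z^B)$. The vector $z^B$ depends linearly on
$(z_a)_{a\notin B}$ and satisfies $s_a(z^B)=0$ for $a\in B$. Consequently,
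\begin{equation}\label{QB}
Q(z)-Q_B(z)=Q(z-z^B),\qquad\frac{\partial Q_B}{\partial z_a}(z)=2m\,s_a(z^B)\quad\text{for }a\notin B.
\end{equation}
Let $a\notin B$, $B'=B\cup\{a\}$, and $u=z^B-z^{B'}$. Since $u$ vanishes outside $B'$, we have $Q(z^{B'},u)=0$, and
hence
$$
Q_B(z)-Q_{B'}(z)=Q(u)=Q(z^B,u)=m\,s_a(z^B)\,u_a.
$$
As $\kappa mu_a^2\le Q(u)$, this gives
\begin{equation}\label{add}
Q_B(z)-Q_{B'}(z)\le\frac m\kappa\,s_a(z^B)^2.
\end{equation}
We now define
$$
\gamma(\tau)=\frac{\ex^{2\beta\tau/\kappa}-1}{\beta},\qquad
W(z)=\max_B\big(Q_B(z)+\eps^2\gamma(m|B|)\big),
$$
where $|B|$ is the number of elements of $B$. The function $\gamma$ is increasing and strictly convex, and for
$\tau\ge0$ it satisfies
\begin{equation}\label{ode}
\gamma(0)=0,\qquad\kappa\gamma'=2(1+\beta\gamma)\ge\big(1+\sqrt{\beta\gamma}\big)^2.
\end{equation}
Since $Q_\emptyset=Q$ and $Q_B\le Q$, we have $Q\le W\le Q+\eps^2\gamma(M)$. Thus \eqref{en} follows once we show that
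$W(z(t))$ is nonincreasing.

\emph{Step 2: the elements outside a maximizing set.} Let $B$ attain the maximum in $W(z)$, put $\tau=m|B|$, and let
$a\notin B$. Comparing $B$ with the empty set and using \eqref{QB}, we get $Q(z-z^B)\le\eps^2\gamma(\tau)$. Since
$z_a=z_a^B$, the second inequality in \eqref{coer} yields
$$
|s_a(z)-s_a(z^B)|\le|Ay(z-z^B)|\le\eps\sqrt{\beta\gamma(\tau)}.
$$
Comparing $B$ with $B\cup\{a\}$ and using \eqref{add}, we get
$$
\frac m\kappa\,s_a(z^B)^2\ge\eps^2\big(\gamma(\tau+m)-\gamma(\tau)\big)>m\,\eps^2\gamma'(\tau).
$$
By \eqref{ode}, $|s_a(z^B)|>\eps+\eps\sqrt{\beta\gamma(\tau)}$. We conclude that
\begin{equation}\label{sign}
|s_a(z)|>\eps\quad\text{and}\quad s_a(z)\,s_a(z^B)>0\qquad\text{for all }a\notin B.
\end{equation}

\emph{Step 3: monotonicity.} Fix $t\in[t_0,t_1]$, and let $\mathcal B$ be the family of maximizing sets at $z(t)$.
There is a ball around $z(t)$ on which the maximum defining $W$ is attained within $\mathcal B$, and on which
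\eqref{sign} holds, with constant signs, for all $B\in\mathcal B$. Let $J$ be an interval around $t$, relatively open
in $[t_0,t_1]$, on which $z$ stays in this ball.

Let $B\in\mathcal B$ and $a\notin B$. By \eqref{sign} and the assumption of the theorem, $z_a$ is nonincreasing on $J$
if $s_a(z^B)>0$ on the ball, and nondecreasing on $J$ if $s_a(z^B)<0$ there. By \eqref{QB} and the mean value theorem,
$Q_B(z(\cdot))$ is nonincreasing on $J$. The same then holds for $W(z(\cdot))$. Being locally nonincreasing, this
function is nonincreasing on $[t_0,t_1]$. This proves \eqref{en} for atoms of equal mass.

\emph{Step 4: general measures.} Let $a_1,a_2,\dots$ be independent random elements of $\Omega$ with law
$\nu/\nu(\Omega)$. We give each of $a_1,\dots,a_K$ the mass $m=\nu(\Omega)/K$, treating repetitions as different
atoms, and denote the corresponding quantities by $\Sigma_K$, $y_K$, $Q_K$. The strong law of large numbers holds for
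bounded random variables in a separable Banach space, see \cite[Chapter 7]{lt}. Applying it in spaces of continuous
functions, we find a sequence for which $\Sigma_K\to\Sigma_\nu$, and
$$
y_K(z(t))\to y(z(t)),\qquad Q_K(z(t))\to Q(z(t))\qquad\text{uniformly on }[t_0,t_1].
$$
By \eqref{nu}, there are numbers $\kappa_K\le\kappa$ with $\kappa_K\to\kappa$ such that
$I+\Sigma_K^{1/2}A\Sigma_K^{1/2}\ge\kappa_KI$. For large $K$, the inequalities \eqref{coer} therefore hold for the
sampled measure, with $\kappa_K$ and with the constants $\beta_K\to\beta$ given by \eqref{beta}. The sampled functions
satisfy the assumption of the theorem with $\eps$ replaced by
$$
\eps_K=\eps+\|A\|\,|y_K(z)-y(z)|_{[t_0,t_1]}.
$$
We apply Steps 1--3 and let $K\to\infty$ to obtain \eqref{en}.
\end{proof}


\end{document}
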